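\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dL}{d_{\mathrm{L}}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\gsc}{\gamma^{\mathrm{sc}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
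\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of bulk universality\\ for the addition of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=V^*XV+U^*YU$, with $X,Y$ deterministic and $U,V$ independent Haar unitary or
orthogonal matrices. Che and Landon proved that the bulk correlation functions and gaps
of $H$ agree with those of the GUE or GOE up to an error $N^{-c}$. We give a short proof
of their theorem under weaker assumptions. We add a Gaussian component to $H$ while
moving the eigenvalues of $Y$ along an ordinary differential equation. By Haar
invariance the two changes cancel, apart from a term coming from close pairs of
eigenvalues of $Y$, which can be bounded in absolute value. Like the original proof, ours
starts from the bulk local law \cite{BES2} and from universality for matrices with a
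Gaussian component \cite{LSY,LY}.
\end{abstract}

\section{Introduction}

The subject of this paper is the spectrum of a sum of two $N\times N$ Hermitian matrices
whose eigenbases are in random relative position,
\[
H=V^*XV+U^*YU .
\]
Here $X$ and $Y$ are deterministic, real and diagonal, and $U$ and $V$ are independent
and Haar distributed on the unitary or the orthogonal group.

Voiculescu \cite{Vo} identified the limiting eigenvalue distribution of $H$ as the free
additive convolution of those of $X$ and $Y$. Kargin \cite{Ka} showed that this
description remains valid on shrinking intervals. Bao, Erd\H{o}s and Schnelli
\cite{BES1,BES2} extended it, in the bulk, to all scales $N^{-1+\eps}$.

On the scale $N^{-1}$ of individual eigenvalues one expects the statistics of the
Gaussian ensembles. The usual route to such a statement has three steps \cite{EYbook}.
One proves a local law, deduces universality after a small Gaussian matrix has been
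added, and shows that this addition did not change the statistics. For $H$ the first step
is \cite{BES2}, and the second is covered by the general theorems of Landon and Yau
\cite{LY} and of Landon, Sosoe and Yau \cite{LSY}. The difficulty lies in the third
step, since the entries of $H$ are strongly dependent and the standard comparison
arguments do not apply.

Che and Landon \cite{CL} overcame this difficulty and proved bulk universality for $H$.
They let $U$ follow a diffusion on the group, designed so that the eigenvalues of $H$
solve a perturbation of Dyson Brownian motion, and they couple the two processes. This
requires norm estimates for the diffusion, a new local law valid up to the spectral
edges, a parabolic analysis of the coupling, and a proof that the singular perturbed
equation is well posed. Their method was adapted to the least singular value in
\cite{CLo}. At the edge, Ji and Park \cite{JP} compared $H$ with $H+\sqrt tW$, for $W$
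Gaussian, through an expansion of Green functions. More recently, Bourgade and Huang
\cite{BH} gave a general criterion for convergence to the sine process in terms of loop
equations. That criterion provides neither a rate nor the law of a gap with a given
label, and both are part of the theorem of \cite{CL}. We know of no other proof of this
theorem.

We carry out the third step by a direct calculation. The matrix $H$ has the same spectrum
as $A+Y$, where the law of $A$ is invariant under conjugation. Let $W$ be an independent
GUE or GOE matrix and put
\begin{equation}\label{eq:flow}
H(t)=A+Y(t)+\sqrt t\,W,\qquad
\dot y_a=-\frac1N\sum_{b=1}^N\frac{y_a-y_b}{(y_a-y_b)^2+\ell^2},
\end{equation}
where $Y(t)=\diag(y_a(t))$, $Y(0)=Y$ and $\ell=N^{-1/4}$. Thus $Y(t)$ follows a
regularized, noiseless Dyson flow backwards in time. Let $F$ be a smooth function of the
spectrum. The derivative of $\E F(H(t))$ contains a second derivative of $F$ for each
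matrix entry $(a,b)$. Invariance turns each off-diagonal one into a first derivative
along the diagonal, and these cancel against the motion of $Y(t)$. In the resulting exact
formula, Proposition \ref{prop:identity}, the entry $(a,b)$ survives only with the weight
\[
\frac{\ell^2}{(y_a-y_b)^2+\ell^2}.
\]
The average weight is a negative power of $N$. Crude bounds on the second derivatives
therefore allow us to run the flow beyond the time $N^{-1}$, which is all that
\cite{LSY,LY} require. None of the four parts of \cite{CL} listed above is needed, and we
use no result from that paper. Its assumptions on the rigidity and the edge behaviour of
$Y$ also disappear.

Several ingredients come from earlier work. The idea that Haar invariance supplies the
Gaussian noise in the entries with $y_a$ far from $y_b$, at the cost of a deterministic
shift of $Y$, is due to Che and Landon. Our velocity $\dot y_a$ is a version of their
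drift $\hat y_\alpha$. The two-by-two calculation behind the cancellation is the one
that produces Dyson's drift \cite{Dy}, and identities obtained by differentiating the
Haar invariance were used for this model in \cite{PV}. Undoing a Gaussian perturbation
by an approximate backward evolution goes back to \cite{EPRSY}, and bounding the time
derivative of an observable along a matrix flow to \cite{BY}. To treat gaps with a given
label we use a variant of the regularized eigenvalues of Landon, Lopatto and Marcinek
\cite{LLM}. Our contribution is the interpolation \eqref{eq:flow} and the comparison it
yields.

Section \ref{sec:main} contains the main theorem, the plan of the proof and the results
that we quote. Section \ref{sec:est} collects some elementary estimates. In Section
\ref{sec:flow} we differentiate along the flow and prove the theorem.

\section{Model and main results}\label{sec:main}

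\subsection{Definition of model and assumptions}\label{sec:ass}

We treat the orthogonal case ($\beta=1$) and the unitary case ($\beta=2$) together.
Matrices are real symmetric or complex Hermitian accordingly, and ``invariant'' means
invariant under conjugation by the corresponding group. For such a matrix $M$ we write
$\la_1\le\dots\le\la_N$ for its eigenvalues, $u_1,\dots,u_N$ for orthonormal
eigenvectors, $\mu_M$ for its empirical spectral measure, and
$m_M(z)=\int(x-z)^{-1}\mu_M(\dd x)$. The L\'evy distance is denoted by $\dL$.

Let $\mu_1,\mu_2$ be probability measures on $[-K,K]$, where $\mu_1$ is not a point mass.
We assume that $\|X\|,\|Y\|\le K$ and that, for some $0<\fc\le1/8$ and all large $N$,
\begin{gather}
\dL(\mu_X,\mu_1)+\dL(\mu_Y,\mu_2)\le N^{-\fc},\label{eq:levy}\\
\mu_2([x-h,x+h])\le Kh^{\fc}\qquad\text{for } x\in\R,\ 0<h\le1 .\label{eq:holder}
\end{gather}

\begin{remark}
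These conditions follow from those in Section 2.1 of the January 2017 arXiv version of
\cite{CL}, after adjusting $K$ and $\fc$. There $\mu_2$ has a bounded density, which
gives \eqref{eq:holder}. The entries of $Y$ lie within $N^{-1+\eps}$ of the quantiles of
$\mu_2$, so $\dL(\mu_Y,\mu_2)\le2N^{-1+\eps}$. Finally, the Stieltjes transforms of
$\mu_X$ and $\mu_1$ differ by at most $\eta$ on the line $\im z=\eta$, for some
$\eta=N^{-c}$. Convolve both measures with the Cauchy law of width $\eta$. The resulting
densities differ by at most $\eta$, and each has mass $O(\eta)$ outside $[-K-1,K+1]$.
The convolution moves each measure by at most $\sqrt\eta$ in L\'evy distance, so
$\dL(\mu_X,\mu_1)\le C\sqrt\eta$.

The condition that $\mu_1$ is not a point mass is implicit in \cite{CL}, through the use
of \cite{BES2}. It is necessary: if $X=0$, the spectrum of $H$ is deterministic.
\end{remark}

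Let $\mu=\mu_1\boxplus\mu_2$ and let $m$ be its Stieltjes transform. Since $\mu_2$ has no
atoms and $\mu_1$ is not a point mass, $\mu$ has a continuous density $\rho$, and $m$
extends analytically across $\{\rho>0\}$. This set is the regular bulk of \cite{BES2}.
These facts are due to Belinschi \cite{Be1,Be2}; see \cite[Section 2.1]{BES2}. We denote
by $\gamma_i$ and $\gsc_i$ the $i/N$-quantiles of $\rho$ and of the semicircle density
$\rsc$ on $[-2,2]$.

Let $\cB$ be the orthonormal basis, for the Hilbert--Schmidt inner product, that consists
of the matrices
\begin{equation}\label{eq:basis}
e_ae_a^*\qquad\text{and}\qquad
\frac{\zeta e_ae_b^*+\bar\zeta e_be_a^*}{\sqrt2}\quad(a<b).
\end{equation}
Here $\zeta=1$ if $\beta=1$, and $\zeta\in\{1,\ii\}$ if $\beta=2$. We write $\partial_B$
for the derivative in the direction $B$. The GOE or GUE matrix is
\begin{equation}\label{eq:W}
W=\sqrt{\frac2{\beta N}}\sum_{B\in\cB}\xi_BB ,
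\end{equation}
with independent standard real Gaussian variables $\xi_B$.

\subsection{Main results}

Fix $k\ge1$ and $O\in C_c^\infty(\R^k)$. For $r>0$ and $\la\in\R^N$ define
\begin{align*}
\cC_{E,r}(\la)&=\frac{N^k(N-k)!}{N!}\sum_{i_1,\dots,i_k\text{ distinct}}
O\big(Nr(\la_{i_1}-E),\dots,Nr(\la_{i_k}-E)\big),\\
\cG_{i,r}(\la)&=O\big(Nr(\la_{i+1}-\la_i),\dots,Nr(\la_{i+k}-\la_{i+k-1})\big).
\end{align*}
We evaluate these functions at a matrix by inserting its ordered eigenvalues. If
$p_H^{(k)}$ is the $k$-point correlation function of $H$, normalized to have total mass
one, then
\[
\E\,\cC_{E,r}(H)=\frac1{r^k}\int O(\alpha)\,
p_H^{(k)}\Big(E+\frac{\alpha_1}{Nr},\dots,E+\frac{\alpha_k}{Nr}\Big)\dd\alpha .
\]
For an open interval $I$, let $I_\kappa$ be the set of its points at distance at least
$\kappa$ from both endpoints.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be as in Section \ref{sec:ass}, let $\rho>0$ on the open interval $I$,
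and let $\kappa>0$. For $E\in I$ and $E'\in(-2,2)$ there is $c>0$ such that, for large
$N$,
\begin{equation}\label{eq:corr}
\big|\E\,\cC_{E,\rho(E)}(H)-\E\,\cC_{E',\rsc(E')}(W)\big|\le N^{-c}.
\end{equation}
There is also $c>0$ such that, for large $N$, $\gamma_i\in I_\kappa$ and
$\kappa N\le j\le(1-\kappa)N$,
\begin{equation}\label{eq:gap}
\big|\E\,\cG_{i,\rho(\gamma_i)}(H)-\E\,\cG_{j,\rsc(\gsc_j)}(W)\big|\le N^{-c}.
\end{equation}
\end{thm}

This contains Theorem 2.1 of \cite{CL}. We have restored the normalizing factors
$r^{-k}$, and the subscript of $\rsc$ in \eqref{eq:gap}, which are missing from the
displays in the version cited above.

From now on $\kappa$ is so small that $E\in I_\kappa$, and we put $J=I_{\kappa/4}$. By
analyticity and compactness,
\begin{equation}\label{eq:m}
m\text{ is Lipschitz and }c\le\im m\le C\text{ on }J+\ii[0,1].
\end{equation}
Constants $c,C>0$ do not depend on $N$, and $N$ is always large. An event has
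\emph{overwhelming probability} if, for every $L$, its probability is at least
$1-N^{-L}$ for large $N$. We use the standard fact that $\|W\|\le3$ with overwhelming
probability.

\subsection{Sketch of proof}

We have $UHU^*=A+Y$, where $A=(VU^*)^*X(VU^*)$ and $VU^*$ is Haar distributed. Take $W$
independent of $A$, and set
\begin{equation}\label{eq:par}
\tau=\fc^2/2,\qquad T=N^{-1+\tau},\qquad\ell=N^{-1/4}.
\end{equation}
Note that $T\le\ell^2$. Define $Y(t)$ and $H(t)$ for $0\le t\le T$ by \eqref{eq:flow}.
The differential equation has a smooth bounded right side, so it has a global solution.
The matrix $H(0)$ has the same spectrum as $H$, while
\begin{equation}\label{eq:D}
H(T)=D+\sqrt T\,W,\qquad D:=A+Y(T),
\end{equation}
with $D$ independent of $W$. We show in Theorem \ref{thm:comp} that $H(0)$ and $H(T)$
have the same local statistics. The statistics of $H(T)$ are then given by Theorem
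\ref{thm:dbm} below, applied conditionally on $D$.

\subsection{Results from the literature}

We quote two theorems, with the numbering of the arXiv versions of the papers. Both
concern sequences of deterministic matrices. They hold uniformly over all matrices that
satisfy the hypotheses with given constants, as one sees by choosing a nearly worst
matrix for each $N$. This allows us to apply them after conditioning.

\begin{defn}
Let $0<\eps\le\fc$. A matrix $M$ is \emph{$\eps$-regular} if $\|M\|\le2K+1$ and, for all
$z\in J+\ii[N^{-1+\eps},1]$,
\[
\max_a\big|(M-z)^{-1}_{aa}\big|\le C_0,\qquad|m_M(z)-m(z)|\le N^{-\eps/3}.
\]
Here $C_0$ is a large constant that depends only on $\mu_1$, $\mu_2$ and $J$.
\end{defn}

\begin{thm}[Local law \cite{BES1,BES2}]\label{thm:ll}
Let $X',Y'$ be deterministic real diagonal matrices of norm at most $K+\frac12$, with
$\dL(\mu_{X'},\mu_1)+\dL(\mu_{Y'},\mu_2)\le CN^{-\fc}$, and let $V$ be Haar distributed.
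For each $0<\eps\le\fc$, the matrix $M=V^*X'V+Y'$ is $\eps$-regular with overwhelming
probability.
\end{thm}

Indeed, by \cite[Theorem 2.5 and Remark 2.2]{BES2}, and Appendix A there for $\beta=1$,
\[
\max_a\Big|(M-z)^{-1}_{aa}-\frac1{Y'_{aa}-\omega(z)}\Big|+|m_M(z)-m(z)|
\le\frac{N^{\eps/10}}{\sqrt{N\im z}}+CN^{-\fc}
\]
with overwhelming probability for each such $z$. Here $\omega$ is a subordination
function of $\mu_1\boxplus\mu_2$, and $\im\omega\ge c$ on $J+\ii[0,1]$ by
\cite[Lemma 5.1]{BES1}. A union bound over a fine grid makes the estimate simultaneous
in $z$.

For a deterministic matrix $D$, let $\rho_T$ be the density of the free convolution of
$\mu_D$ with the semicircle law of variance $T$, and let $\gamma_i(T)$ be its
$i/N$-quantile. The density is supported in $\{|x|\le\|D\|+2\sqrt T\}$, and its Stieltjes
transform $m_T$ satisfies \cite{Bi}
\begin{equation}\label{eq:sub}
m_T(z)=m_D\big(z+Tm_T(z)\big).
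\end{equation}

\begin{thm}[Matrices with a Gaussian component \cite{LSY,LY,EY}]\label{thm:dbm}
Let $T$ be as in \eqref{eq:par}. Let $D$ be deterministic with $\|D\|\le C$, and suppose
that
\[
c\le\im m_D(x+\ii\eta)\le C\qquad\text{for }|x-E|\le N^{-1/4},\quad
N^{-1+\tau/2}\le\eta\le10 .
\]
Then, for some $c'>0$,
\[
\big|\E\,\cC_{E,\rho_T(E)}(D+\sqrt TW)-\E\,\cC_{0,\rsc(0)}(W)\big|\le N^{-c'}.
\]
If moreover $E=\gamma_i(T)$ and $cN\le i,j\le(1-c)N$, then
\[
\big|\E\,\cG_{i,\rho_T(E)}(D+\sqrt TW)-\E\,\cG_{j,\rsc(\gsc_j)}(W)\big|\le N^{-c'}.
\]
\end{thm}

After diagonalizing $D$ and translating $E$ to the origin, the first estimate is
\cite[Theorem 2.2]{LSY}. The second is \cite[Theorem 2.5]{LY} when $j=i$. The Gaussian
label can be changed from $i$ to $j$ by \cite[Theorem 2.3]{EY} for the quadratic
potential. The papers \cite{LSY,LY} are written for $\beta=1$ and note that $\beta=2$
needs only changes of notation.

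\section{Some estimates}\label{sec:est}

\subsection{Estimates along the flow}

\begin{lem}\label{lem:flow}
Uniformly in $0\le t\le T$ we have
\begin{equation}\label{eq:pairs}
\frac1{N^2}\sum_{a,b}\frac{\ell^2}{(y_a(t)-y_b(t))^2+\ell^2}\le CN^{-2\tau}.
\end{equation}
For each $0<\eps\le\fc$, the matrices $H(t)$ and $D$ are $\eps$-regular with overwhelming
probability, uniformly in $t$.
\end{lem}

\begin{proof}
Put $h=N^{-\fc}$, so that $h\ge\sqrt\ell$. Since $|\dot y_a|\le1/\ell$, we have
$\|Y(t)-Y\|\le T/\ell\le\ell$, and hence $\dL(\mu_{Y(t)},\mu_2)\le2h$. The terms of
\eqref{eq:pairs} with $|y_a(t)-y_b(t)|>h$ are at most $\ell$. For each $a$, the
proportion of the remaining indices $b$ is at most
\[
\mu_2([y_a(t)-3h,y_a(t)+3h])+4h\le Ch^{\fc}=CN^{-2\tau}.
\]
This proves \eqref{eq:pairs}.

The law of $A+\sqrt tW$ is invariant. It is therefore the law of $V^*X'V$, where $X'$ is
the diagonal matrix of eigenvalues of $A+\sqrt tW$ and $V$ is an independent Haar matrix.
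If $\|W\|\le3$, Weyl's inequality shows that the ordered eigenvalues of $X'$ and $X$
differ by at most $3\ell$. Theorem \ref{thm:ll}, applied conditionally on $X'$ with
$Y'=Y(t)$, gives the claim for $H(t)$. For $D$, take $X'=X$ and $Y'=Y(T)$.
\end{proof}

If $M$ is $\eps$-regular, $x\in J$ and $r\ge N^{-1+\eps}$, then for every $a$
\begin{equation}\label{eq:mass}
\sum_{j:\,|\la_j-x|\le r}|u_j(a)|^2\le Cr,\qquad\#\{j:|\la_j-x|\le r\}\le CNr .
\end{equation}
Indeed, the first sum is at most $2r\im(M-x-\ii r)^{-1}_{aa}$ and also at most $1$. The
second bound follows by summing over $a$.

\subsection{Smoothed eigenvalues}

We replace the eigenvalues by smooth functions of the matrix. As in \cite{LLM}, we do so
by integrating a function of a smoothed counting function. Fix a smooth nondecreasing
$\theta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $0<\delta\le1/N$
define
\[
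\cN_x(M)=\sum_j\theta\Big(\frac{x-\la_j}\delta\Big),\qquad
\tilde\la_i(M)=\min J+\int_J\theta\big(i-\cN_x(M)\big)\,\dd x .
\]
Let $\bar\la_i$ be the point of $J$ nearest to $\la_i$.

\begin{lem}\label{lem:smooth}
The function $\tilde\la_i$ is invariant and $C^2$, with bounded first and second
derivatives, and $|\tilde\la_i-\bar\la_i|\le\delta$. For $B\in\cB$,
\begin{equation}\label{eq:der}
|\partial_B\tilde\la_i|\le C\delta\,\Gamma,\qquad
|\partial_B^2\tilde\la_i|\le C\delta\,\Gamma^2,\qquad\text{where}\quad
\Gamma:=\sup_{x\in J}\max_a\sum_j\frac{|u_j(a)|^2}{|\la_j-x|+\delta}.
\end{equation}
We always have $\Gamma\le1/\delta$. If $M$ is $\eps$-regular, then
$\Gamma\le CN^{-1+\eps}/\delta$.
\end{lem}

\begin{proof}
Write $\cN_x=\Tr\phi(M)$ with $\phi(s)=\theta((x-s)/\delta)$. This is a $C^2$ function of
$M$, and in any direction $B$ the standard formulas \cite[Chapter V]{Bh} give
\[
\partial_B\cN_x=\sum_j\phi'(\la_j)\langle u_j,Bu_j\rangle,\qquad
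\partial_B^2\cN_x=\sum_{j,l}\frac{\phi'(\la_j)-\phi'(\la_l)}{\la_j-\la_l}\,
|\langle u_j,Bu_l\rangle|^2 .
\]
The quotient is read as $\phi''(\la_j)$ when $\la_j=\la_l$. In particular these
derivatives are bounded, which gives the first assertion.

With $q(s)=|s-x|+\delta$ we have
\[
|\phi'(s)|\le\frac C{q(s)},\qquad
\Big|\frac{\phi'(s)-\phi'(s')}{s-s'}\Big|\le\frac C{q(s)q(s')}.
\]
The first bound holds because $\phi'$ is supported in $[x-\delta,x]$. For the second we
may assume that $s$ lies in this interval. If $|s'-x|\le2\delta$, use
$|\phi''|\le C\delta^{-2}$. Otherwise use $|\phi'|\le C\delta^{-1}$ and
$|s-s'|\ge q(s')/3$. If $B\in\cB$ has indices $a,b$, possibly equal, then
\[
|\langle u_j,Bu_l\rangle|\le|u_j(a)u_l(b)|+|u_j(b)u_l(a)| .
\]
It follows that $|\partial_B\cN_x|\le C\Gamma$ and $|\partial_B^2\cN_x|\le C\Gamma^2$ for
$x\in J$.

If $x\le\la_i$ then $\cN_x\le i-1$, and if $x\ge\la_i+\delta$ then $\cN_x\ge i$. So the
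integrand defining $\tilde\la_i$ equals $1$ in the first case and $0$ in the second,
which gives $|\tilde\la_i-\bar\la_i|\le\delta$. In both cases $\theta'$ and $\theta''$
vanish at $i-\cN_x$. When we differentiate under the integral sign, only
$x\in(\la_i,\la_i+\delta)$ contributes, and \eqref{eq:der} follows.

The bound $\Gamma\le1/\delta$ is clear. For regular $M$ we use \eqref{eq:mass}. The
eigenvalues within $N^{-1+\eps}$ of $x$ contribute at most $CN^{-1+\eps}/\delta$ to
$\Gamma$. Each of the $O(\log N)$ further dyadic ranges of $|\la_j-x|$ contributes at
most $C$.
\end{proof}

\subsection{Deterministic estimates}

Theorem \ref{thm:dbm} is stated in terms of $\rho_T$ and $\gamma_i(T)$. The next lemma
relates them to $\rho$ and $\gamma_i$.

\begin{lem}\label{lem:det}
There is $c_1>0$ such that, for every $(\tau/2)$-regular matrix $D$,
\[
|\rho_T(x)-\rho(x)|\le N^{-c_1}\quad\text{if }x\in I_{\kappa/2},\qquad
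|\gamma_i(T)-\gamma_i|\le N^{-c_1}\quad\text{if }\gamma_i\in I_\kappa .
\]
\end{lem}

\begin{proof}
Let $z\in I_{\kappa/2}+\ii(0,\frac12]$ and $w=z+Tm_T(z)$. By \eqref{eq:sub} we have
$\im w=\im z+T\im m_D(w)$, so
\begin{equation}\label{eq:w}
\int\frac{\mu_D(\dd x)}{|x-w|^2}\le\frac1T .
\end{equation}
The Cauchy--Schwarz inequality gives $|w-z|=T|m_D(w)|\le\sqrt T$. Hence $\re w\in J$ and
$\im w\le1$. Put $g=N^{-1+\tau/2}$. If $\im w\le g$, then by regularity and \eqref{eq:m}
the integral in \eqref{eq:w} is at least $g^{-1}\im m_D(\re w+\ii g)\ge c/g>1/T$, which
is impossible. So $\im w>g$, and
\begin{equation}\label{eq:near}
|m_T(z)-m(z)|\le|m_D(w)-m(w)|+|m(w)-m(z)|\le N^{-\tau/6}+C\sqrt T .
\end{equation}
Letting $\im z\downarrow0$ proves the first claim.

For the second claim we extend \eqref{eq:near} to large $\im z$. Let $Q$ be the rectangle
$|\re z|\le2K+3$, $|\im z|\le\frac14$. The function $h(z)=z^2(m_T(z)-m(z))$ is analytic
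outside $Q$, including at $\infty$. It is bounded by $C$ on $\partial Q$, and by
$CN^{-\tau/6}$ on the segment $I_{\kappa/2}+\ii/4$ of $\partial Q$. The maximum principle
for $\log|h|$ gives $|h(z)|\le CN^{-\tau v(z)/6}$, where $v$ is the harmonic measure of
this segment in $(\C\cup\{\infty\})\setminus Q$. The function $v$ is positive and
continuous, so it is bounded below on the compact set
$\{\im z\ge\frac12\}\cup\{\infty\}$. Thus
\begin{equation}\label{eq:far}
|m_T(z)-m(z)|\le N^{-c}|z|^{-2}\qquad\text{for }\im z\ge\tfrac12 .
\end{equation}
A compactly supported probability measure $\nu$ without atoms, with Stieltjes transform
$m_\nu$, satisfies
\[
\nu((-\infty,x])=\frac12-\frac1\pi\lim_{\eta\downarrow0}
\int_\eta^\infty\re m_\nu(x+\ii y)\,\dd y ,
\]
because the integral equals $\int\arctan((s-x)/\eta)\,\nu(\dd s)$. By \eqref{eq:near} and
\eqref{eq:far}, the distribution functions of $\rho_T$ and $\rho$ therefore differ by at
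most $N^{-c}$ on $I_{\kappa/2}$. Since $\rho\ge c$ there, the second claim follows.
\end{proof}

\section{Analysis of the flow}\label{sec:flow}

The goal of this section is the following comparison, from which Theorem \ref{thm:main}
will follow quickly.

\begin{thm}\label{thm:comp}
Let $S=\cC_{E,\rho(E)}$ with $E\in I_\kappa$, or $S=\cG_{i,\rho(\gamma_i)}$ with
$\gamma_i\in I_\kappa$. Then
\[
|\E S(H(T))-\E S(H(0))|\le N^{-\tau/3}.
\]
\end{thm}

\subsection{The derivative along the flow}

For an off-diagonal $B\in\cB$ with indices $a<b$, put $d_B(t)=y_a(t)-y_b(t)$. For a
diagonal $B$, put $d_B(t)=0$.

\begin{prop}\label{prop:identity}
Let $F$ be an invariant $C^2$ function with bounded first and second derivatives. For
$0<t<T$,
\begin{equation}\label{eq:identity}
\frac{\dd}{\dd t}\E F(H(t))=\frac1{\beta N}\sum_{B\in\cB}
\frac{\ell^2}{d_B(t)^2+\ell^2}\;\E\,\partial_B^2F(H(t)).
\end{equation}
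\end{prop}

\begin{proof}
Fix $t$ and let $f(M)=\E F(A+\sqrt tW+M)$. Since $F$ and the law of $A+\sqrt tW$ are
invariant, so is $f$. We write $\partial_a$ for the derivative in the direction
$e_ae_a^*$, and we evaluate all derivatives of $f$ at $Y(t)$. Gaussian integration by
parts in \eqref{eq:W} gives
\begin{equation}\label{eq:ibp}
\frac{\dd}{\dd t}\E F(H(t))=\sum_a\dot y_a\,\partial_af
+\frac1{\beta N}\sum_{B\in\cB}\partial_B^2f .
\end{equation}

Let $B$ be an off-diagonal matrix in \eqref{eq:basis}. Let $R_s$ be the rotation that
fixes the coordinate vectors other than $e_a,e_b$ and satisfies
\[
R_se_a=\cos s\;e_a+\bar\zeta\sin s\;e_b,\qquad
R_se_b=-\zeta\sin s\;e_a+\cos s\;e_b .
\]
It is unitary, and it is real if $\beta=1$. Direct multiplication gives
\[
R_sY(t)R_s^*=Y(t)+d_B\big(\sqrt2\,\sin s\cos s\;B-\sin^2s\;(e_ae_a^*-e_be_b^*)\big).
\]
The value of $f$ at this matrix does not depend on $s$. The coefficient of $s^2$ in its
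Taylor expansion therefore vanishes, that is,
\begin{equation}\label{eq:ward}
d_B^2\,\partial_B^2f=d_B\,(\partial_af-\partial_bf).
\end{equation}
Each pair $a<b$ corresponds to $\beta$ elements of $\cB$. Dividing \eqref{eq:ward} by
$d_B^2+\ell^2$ and summing, we obtain
\[
\frac1{\beta N}\sum_{B\in\cB}\frac{d_B^2}{d_B^2+\ell^2}\,\partial_B^2f
=\frac1N\sum_{a<b}\frac{(y_a-y_b)(\partial_af-\partial_bf)}{(y_a-y_b)^2+\ell^2}
=-\sum_a\dot y_a\,\partial_af .
\]
Substituting this into \eqref{eq:ibp} proves \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

Take $\delta=N^{-1-\tau/2}$ and $\eps=\tau/(10(k+2))$, and let
$F(M)=S(\tilde\la_1(M),\dots,\tilde\la_N(M))$. By Lemma \ref{lem:smooth}, Proposition
\ref{prop:identity} applies to $F$.

Let $M$ be $\eps$-regular. We claim that $S(\la)=S(\bar\la)$, and that for all $x\in\R^N$
with $\max_j|x_j-\bar\la_j|\le\delta$,
\begin{equation}\label{eq:S}
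\sum_j\Big|\frac{\partial S}{\partial x_j}(x)\Big|\le CN^{1+k\eps},\qquad
\sum_{j,l}\Big|\frac{\partial^2S}{\partial x_j\partial x_l}(x)\Big|\le CN^{2+k\eps}.
\end{equation}
For $S=\cC_{E,\rho(E)}$, only the coordinates within $C/N$ of $E$ contribute. Since $E$
is an interior point of $J$, their labels satisfy $\bar\la_j=\la_j$ and
$|\la_j-E|\le N^{-1+\eps}$. By \eqref{eq:mass} there are at most $CN^\eps$ such labels,
and both claims follow.

For $S=\cG_{i,\rho(\gamma_i)}$ the bounds \eqref{eq:S} are immediate. Along any sequence
of $\eps$-regular matrices, $m_M$ converges to $m$ on an open set, so $\mu_M\to\mu$
weakly. As $\gamma_i\in I_\kappa$ and $\rho\ge c$ on $J$, this forces
$\la_i,\dots,\la_{i+k}\in J$ for large $N$, uniformly in $M$ and $i$. Hence
$S(\la)=S(\bar\la)$.

Lemma \ref{lem:smooth}, \eqref{eq:S} and the chain rule now give, for $\eps$-regular $M$
and $B\in\cB$,
\begin{align*}
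|F(M)-S(M)|&\le CN^{1+k\eps}\delta=CN^{k\eps-\tau/2},\\
|\partial_B^2F(M)|&\le CN^{k\eps}\big(N^2\delta^2+N\delta\big)\Gamma^2
\le CN^{(k+2)\eps+\tau/2}.
\end{align*}
For arbitrary $M$ both left sides are at most $N^C$. By Lemma \ref{lem:flow}, the two
bounds therefore hold in expectation at $M=H(t)$, uniformly in $t$. We integrate
\eqref{eq:identity} over $[0,T]$ and use \eqref{eq:pairs} to bound the sum of the
weights. This yields
\[
|\E F(H(T))-\E F(H(0))|\le C\,T\cdot\frac1N\cdot N^{2-2\tau}\cdot N^{(k+2)\eps+\tau/2}
=CN^{(k+2)\eps-\tau/2}.
\]
Replacing $F$ by $S$ at $t=0$ and $t=T$ costs $CN^{k\eps-\tau/2}$. The total is at most
$CN^{-2\tau/5}\le N^{-\tau/3}$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We first prove \eqref{eq:gap}, and \eqref{eq:corr} with $E'=0$. By Theorem
\ref{thm:comp} we may replace $H$ by $H(T)=D+\sqrt TW$. For \eqref{eq:corr} put
\[
S_s=\cC_{E,s},\qquad r=\rho(E),\qquad r_D=\rho_T(E),
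\]
and for \eqref{eq:gap} put
\[
S_s=\cG_{i,s},\qquad r=\rho(\gamma_i),\qquad r_D=\rho_T(\gamma_i(T)).
\]
Let $\mathcal S$ be the Gaussian expectation in the estimate being proved. All these
statistics are bounded by $CN^k$, so events whose complements have overwhelming
probability can be ignored.

By Lemma \ref{lem:flow}, the event $\Omega$ that $D$ is $(\tau/2)$-regular has
overwhelming probability. On $\Omega$ we have $c\le\im m_D\le C$ on
$J+\ii[N^{-1+\tau/2},10]$. This follows from \eqref{eq:m} for $\im z\le1$, and from
$\|D\|\le C$ for $\im z\ge1$. By Lemma \ref{lem:det}, $\gamma_i(T)\in I_{\kappa/2}$. Also
$cN\le i\le(1-c)N$, because $\gamma_i\in I_\kappa$. Theorem \ref{thm:dbm} thus applies,
and on $\Omega$
\begin{equation}\label{eq:cond}
\big|\E[S_{r_D}(H(T))\mid D]-\mathcal S\big|\le N^{-c}.
\end{equation}

By Lemma \ref{lem:det} and \eqref{eq:m}, $|r_D-r|\le CN^{-c_1}$ on $\Omega$. Since
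$r\ge c$ and $O$ is smooth with compact support, replacing $r_D$ by $r$ changes each term
of the statistic by at most $CN^{-c_1}$. Take $\eps=\min(\fc,c_1/(2k))$. With
overwhelming probability $H(T)$ is $\eps$-regular, and then by \eqref{eq:mass} at most
$CN^{k\eps}\le CN^{c_1/2}$ terms are nonzero. Taking the expectation of \eqref{eq:cond}
over $\Omega$, we conclude that $|\E S_r(H(T))-\mathcal S|\le N^{-c}$, as required.

It remains to allow $E'\ne0$ in \eqref{eq:corr}. The matrix $W$ has the law of
$(W_1+W_2)/\sqrt2$, where $W_1,W_2$ are independent copies of $W$. Conditionally on the
spectra of $W_1$ and $W_2$, this is a matrix of the form $V^*XV+U^*YU$. With overwhelming
probability it satisfies the assumptions of Section \ref{sec:ass}, with $\mu_1=\mu_2$ the
semicircle law of variance $\frac12$; see, for example, \cite{EYY}. In this case
$\rho=\rsc$. The estimate just proved is uniform over $X$ and $Y$ satisfying the
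assumptions with given constants. Applying it at the energy $E'$, we get
\[
\big|\E\,\cC_{E',\rsc(E')}(W)-\E\,\cC_{0,\rsc(0)}(W)\big|\le N^{-c},
\]
and \eqref{eq:corr} follows.\qed

\end{document}
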